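\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Common divisors for almost all bases]
{An effective bound for the common divisors of $a^m-1$ and $b^n-1$
for almost all bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud, Corvaja and Zannier proved that $\gcd(a^n-1,b^n-1)$ grows
subexponentially when $a$ and $b$ are multiplicatively independent.
Their theorem is ineffective, and is not uniform in $a$ and $b$.
We prove an effective and uniform bound for almost all bases. In particular,
given $\epsilon>0$ and any $2\leq a\leq X$, all but $o(X)$ integers $b\leq X$
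satisfy $\gcd(a^m-1,b^n-1)\leq \max(a^m,b^n)^\epsilon$ for all $m,n\geq 1$
simultaneously. The proof rests on a repulsion between large common divisors
belonging to different bases.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b>1$ be multiplicatively independent integers. We are concerned with
how large $\gcd(a^n-1,b^n-1)$ can be, and with how the answer depends on
$a$ and $b$.

Ailon and Rudnick \cite{AR} showed that when $a,b$ are replaced by
non-constant complex polynomials, this gcd divides a fixed polynomial.
For integers with $\gcd(a-1,b-1)=1$ they conjectured that it equals $1$
infinitely often. The main known result over $\Z$ is the theorem of
Bugeaud, Corvaja and Zannier \cite{BCZ}: for every $\epsilon>0$,
\begin{equation}\label{bcz}
\gcd(a^n-1,b^n-1)\leq e^{\epsilon n}
\qquad\text{for } n\geq n_0(a,b,\epsilon)\;.
\end{equation}
Corvaja and Zannier \cite{CZ1,CZ2} and Hern\'andez and Luca \cite{HL}
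extended it to $S$-units. In particular,
\begin{equation}\label{cz}
\gcd(a^m-1,b^n-1)\leq \max(a^m,b^n)^{\epsilon}
\end{equation}
for all but finitely many pairs $(m,n)$. Silverman \cite{Si} identified these
inequalities as cases of Vojta's conjecture. Levin \cite{Le} generalized them
to several variables, and Xiao \cite{X} to points that are close to being
$S$-units.

All of these results come from the Subspace Theorem and share its
ineffectivity; see \cite{CZ3} for a recent discussion. One can bound the
{\em number} of exceptional exponents, as Noubissie \cite{N} has done, but not
their size. They therefore leave open the possibility that, for a fixed small
$\epsilon$, {\em every} pair $a,b$ violates \eqref{cz} at some exponent.
Averaging over $a,b\leq X$ one exponent at a time does not rule this out,
since there are finitely many pairs and infinitely many exponents.

We show that almost every pair has no exceptional exponent at all.
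Throughout the paper, implied constants are absolute and effectively
computable.

\begin{thm}\label{main}
Let $X\geq 16$ and $3\leq V\leq X$, and let $a$ be any integer with
$2\leq a\leq X$. Then all but
$$
O\Big(X\,\frac{\log\log X}{\log V}\Big)
$$
positive integers $b\leq X$ satisfy
\begin{equation}\label{bound}
\log\gcd(a^m-1,b^n-1)\leq 100\sqrt{mn\,\log a\,\log V}
\qquad\text{for all } m,n\geq 1\;.
\end{equation}
\end{thm}

The trivial bound has the shape $\sqrt{mn\log a\log b}$.
Take $V=(\log X)^{\psi}$, with $\psi$ tending to infinity as slowly as we
like. The theorem then says that for almost all $b$, the factor $\log b$ can
be replaced by $O(\psi\log\log X)$. Other choices of $V$ give:

\begin{cor}\label{cor}
Let $X\geq 16$ and $2\leq a\leq X$.
\begin{enumerate}
\item Let $0<\epsilon<1$. For all but $O(\epsilon^{-2}X\log\log X/\log X)$
positive integers $b\leq X$, the inequality \eqref{cz} holds for all
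$m,n\geq 1$.
\item For all but $O(X\log\log X/\log a)$ positive integers $b\leq X$, there is
no $n\geq 1$ for which $a^n-1$ divides $b^n-1$.
\end{enumerate}
\end{cor}

Note that the second part is non-trivial even when $X$ is as large as
$\exp(a^{o(1)})$.

Theorem~\ref{main} is deduced from a statement which involves no averaging.
It says that a base violating \eqref{bound} has very few neighbours that do
the same.

\begin{thm}\label{local}
There is an effectively computable absolute constant $c_0$ with the following
property. Let $a,b\geq 2$ be integers such that some prime factor of $b$ does
not divide $a$, and let $V\geq 3$. Then all but at most $(\log abV)^{c_0}$
primes $p\leq V$ satisfy
$$
\log\gcd(a^m-1,(bp)^n-1)\leq 100\sqrt{mn\,\log a\,\log V}
\qquad\text{for all } m,n\geq 1\;.
$$
\end{thm}

These theorems do not locate the exceptional bases, so they do not make
\eqref{bcz} effective for a named pair such as $(2,3)$. For a fixed pair and
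$n\to\infty$, the bound \eqref{bcz} is stronger than \eqref{bound}.
The conjecture of Ailon and Rudnick remains open.

The idea of the proof is as follows. When $p$ is small, the point
$(a^m,(bp)^n)$ differs little in height from $(a^m,b^n)$. Hence large common
divisors belonging to {\em different} primes $p$ can be played against each
other, like good approximations to a single number in Roth's theorem.
That method counts solutions without bounding them, and a count of primes is
all we need. The division into close and distant exponents follows Mumford
\cite{Mu} and Vojta \cite{V}. The auxiliary polynomial of
section~\ref{sec:aux} is an elementary toric counterpart of those of Vojta
\cite{V} and Faltings \cite{F}. Our two deep tools are linear forms in
logarithms, used in section~\ref{sec:curves}, and Faltings' product theorem,
used in section~\ref{sec:local}. The aim of obtaining effectivity outside a
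small set of parameters has been pursued for other problems by Adiceam and
Shirandami \cite{AS,Sh}.

\section{An auxiliary polynomial}\label{sec:aux}

Until the end of section~\ref{sec:local} we fix $a,b,V$ as in
Theorem~\ref{local}, and a prime $q$ dividing $b$ but not $a$. Put
$$
\LL=\log (abV)>2\;.
$$
The letter $c$ denotes an effectively computable absolute constant, not
always the same one.

By a {\em solution} we mean a triple $(p,m,n)$, with $p\leq V$ a prime not
dividing $ab$ and $m,n\geq 1$, for which $D=\gcd(a^m-1,(bp)^n-1)$ satisfies
$$
\log D>100\,n\sqrt{\sigma\log V},\qquad\text{where }\
\sigma=\frac{m\log a}{n}\;.
$$
The {\em point} of the solution is $(a^m,(bp)^n)$. Since $ab$ has at most
$2\LL$ prime factors, Theorem~\ref{local} amounts to saying that at most
$\LL^c$ primes occur in solutions.

From $D<a^m$ and $D<(bV)^n$ we get $10^4\log V<\sigma<10^{-4}\LL^2$.
In particular every solution satisfies
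\begin{equation}\label{mn}
n\leq m\log a,\qquad m\leq \LL^2 n\;.
\end{equation}
The {\em class} of a solution is the power $\alpha$ of $2$ with
$\alpha/2<\sigma\leq\alpha$. There are $O(\log\LL)$ classes, so it is enough to
treat one of them. From now on all solutions are of a fixed class $\alpha$.
With $W=\sqrt{\alpha\log V}$ we then have
\begin{equation}\label{large}
\log D>70\,nW,\qquad m\log a\leq\alpha n,\qquad 1<\log V<W/100\;.
\end{equation}
Define the integers
$$
A=18\lceil 2\LL\rceil,\qquad
B=\big\lceil 6\sqrt{\alpha/\log V}\,\big\rceil,\qquad k=AB/18\;.
$$
Thus $A,B\ll\LL$ and $2\LL\leq k\ll\LL^2$. If $V<9AB$ there are only
$O(\LL^2)$ primes $p\leq V$, so we may assume that $V\geq 9AB$.

For $u,v\in\Z_{\geq0}^k$ write
$$
\partial^{u,v}=\prod_{\nu=1}^k\frac{1}{u_\nu!\,v_\nu!}
\Big(\frac{\partial}{\partial x_\nu}\Big)^{u_\nu}
\Big(\frac{\partial}{\partial y_\nu}\Big)^{v_\nu}\;.
$$

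\begin{prop}\label{aux}
Let $d_1,\dots,d_k$ be positive integers with sum $\Delta$. Let
$L,\mu_1,\dots,\mu_k$ be positive reals with
$d_\nu\mu_\nu\log a\leq 2\alpha L$ for all $\nu$. Then there is a nonzero
$F\in\Z[x_1,y_1,\dots,x_k,y_k]$, of degree less than $Ad_\nu$ in $x_\nu$ and
less than $Bd_\nu$ in $y_\nu$, with coefficients of absolute value at most
$V^{2\Delta}$, which has the following property.

Let $(p_\nu,m_\nu,n_\nu)$, $1\leq\nu\leq k$, be any solutions, not necessarily
distinct, such that
\begin{equation}\label{fit}
\mu_\nu\leq m_\nu\leq(1+\tfrac1k)\mu_\nu,\qquad
L\leq d_\nu n_\nu\leq(1+\tfrac1k)L\;,
\end{equation}
and let $P_\nu$ be their points. Then $\partial^{u,v}F(P_1,\dots,P_k)=0$
whenever $u_\nu+v_\nu\leq d_\nu/2$ for all $\nu$.
\end{prop}

\begin{proof}
We first choose the monomials that may occur in $F$. Put $M=2\alpha L/\log a$.
Let $I$ be the box of $i\in\Z^k$ with $0\leq i_\nu<Ad_\nu$, and for real $s$ let
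$$
I(s)=\Big\{i\in I:\ s\leq\sum_\nu i_\nu\mu_\nu<s+AM\Big\}\;.
$$
Fix $s$ so that $\#I(s)$ is maximal. Each term $i_\nu\mu_\nu$ lies in $[0,AM)$.
So if a line in the $\nu$-th coordinate direction meets $I(s)$, then all of its
$Ad_\nu$ points in $I$ belong to $I(s-AM)\cup I(s)\cup I(s+AM)$. Hence there
are at most $3\,\#I(s)/(Ad_\nu)$ such lines.

In the same way, let $J(t)$ be the set of $j\in\Z^k$ with
$$
0\leq j_\nu<Bd_\nu,\qquad t\leq\sum_\nu j_\nu L/d_\nu<t+BL\;,
$$
and fix $t$ so that $\#J(t)$ is maximal. At most $3\,\#J(t)/(Bd_\nu)$ lines in
the $\nu$-th direction meet $J(t)$.

We look for $F$ as a combination of the monomials $x^iy^j$ with $(i,j)$ in
$T=I(s)\times J(t)$, subject to
\begin{equation}\label{ideal}
F\in(x_\nu-1,y_\nu-1)^{d_\nu}\qquad(1\leq\nu\leq k)\;.
\end{equation}
View $F$ as a polynomial in the other variables, with coefficients in
$\Z[x_\nu,y_\nu]$. There are at most $9\,\#T/(ABd_\nu^2)$ such coefficients,
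and \eqref{ideal} puts at most $d_\nu^2$ linear conditions on each. Altogether
we have at most $9k\,\#T/(AB)=\#T/2$ equations in $\#T$ unknowns.

For integers $0\leq i<Ad$, $0\leq j<Bd$ and $0\leq u,v\leq d$ we have
\begin{equation}\label{binom}
\binom iu\binom jv\leq\frac{(Ad)^u}{u!}\,\frac{(Bd)^v}{v!}
\leq(e^2AB)^d\leq V^d\;.
\end{equation}
So the equations have integer coefficients of size at most $V^\Delta$. Also
$\#T\leq\prod_\nu ABd_\nu^2\leq V^\Delta$. Siegel's lemma now gives a nonzero
$F$ with coefficients of size at most $V^{2\Delta}$.

Now take solutions satisfying \eqref{fit}, with greatest common divisors
$D_\nu$, and take $u,v$ as in the statement. Put $G=x^uy^v\partial^{u,v}F$ and
$P=(P_1,\dots,P_k)$. Expand $F$ in powers of all the $x_\nu-1$ and $y_\nu-1$.
By \eqref{ideal}, every term has degree at least $d_\nu$ in the $\nu$-th pair,
for every $\nu$. Therefore $G(P)$ is divisible by
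$\prod_\nu D_\nu^{\lceil d_\nu/2\rceil}$. This product is prime to $ab$, and by
\eqref{large} and \eqref{fit} its logarithm exceeds $35\,kLW$.

On the other hand, the exponents of $G$ lie in $T$, and by \eqref{binom} the
absolute values of its coefficients sum to at most $V^{4\Delta}\leq V^{8kL}$.
For $(i,j)\in T$ the value of $x^iy^j$ at $P$ is
$$
a^{\sum i_\nu m_\nu}\;b^{\sum j_\nu n_\nu}\;\prod_\nu p_\nu^{j_\nu n_\nu}\;.
$$
By \eqref{fit}, the exponent of $a$ lies in $[s,s+2AM]$, the exponent of $b$
lies in $[t,t+2BL]$, and the last product is at most $V^{2kBL}$. Divide $G(P)$
by the least power of $a$ and the least power of $b$ that occur here.
We obtain an integer $E$, still divisible by
$\prod_\nu D_\nu^{\lceil d_\nu/2\rceil}$. If $E\neq0$, then
\begin{align*}
\log|E|&\leq 4A\alpha L+2BL\log b+(2B+8)kL\log V\\
&=kL\Big(\frac{72\alpha}{B}+\frac{36\log b}{A}+(2B+8)\log V\Big)\\
&\leq kL\,(24W+1+10\log V)<25\,kLW\;.
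\end{align*}
This is incompatible with the divisibility, so $E=0$ and
$\partial^{u,v}F(P)=0$.
\end{proof}

\section{Powers on curves}\label{sec:curves}

To make use of Proposition~\ref{aux} we need to know that the points of
solutions seldom lie on a curve of low degree.

We recall Matveev's theorem \cite[Corollary 2.3]{Ma}. Let
$\gamma_1,\dots,\gamma_r$ be nonzero elements of a number field of degree $d$,
with chosen nonzero logarithms. Let $h$ be the absolute logarithmic height, and
let $A_j\geq\max(d\,h(\gamma_j),|\log\gamma_j|,0.16)$. If $b_j\in\Z$,
$b_r\neq0$ and $\Lambda=\sum b_j\log\gamma_j\neq0$, then
\begin{equation}\label{matveev}
\log|\Lambda|\geq-C(r)\,d^2\log(ed)\,A_1\cdots A_r\,
\log\Big(e\max_j\frac{|b_j|A_j}{A_r}\Big)\;,
\end{equation}
with $C(r)$ effectively computable. We only use $r\leq3$.

\subsection{Curves of small height}
The first lemma follows the usual effective treatment of points of a finitely
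generated group on a curve; compare \cite[Theorem 5.4.5]{BG}. We give the proof
because we need a bound which is polynomial in the degree and in $\LL$.
Let $\|f\|$ denote the sum of the absolute values of the coefficients of $f$.

\begin{lem}\label{height}
Let $R\geq2$ and $H\geq1$. Suppose that the point of a solution $(p,m,n)$ is a
zero of a nonzero $f\in\Z[x,y]$ of degree at most $R$, with $\|f\|\leq e^H$.
Then $n\leq(R\LL)^cH$.
\end{lem}

\begin{proof}
We may assume $n\geq4R^2H$. Write $x=a^m$ and $y=(bp)^n$. These are
multiplicatively independent, since $q$ divides $y$ but not $x$, and both are
at least $e^n$.

Divide $f$ by the monomial occurring in it whose value at $(x,y)$ is greatest.
We get a Laurent polynomial with nonzero constant term, whose monomials satisfy
$x^iy^j\leq1$ and $|i|,|j|\leq R$. Call such a monomial {\em large} if
$x^iy^j>e^{-n/(2R)}$. For two large monomials,
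$$
|ij'-i'j|\log y=\big|\,i\log(x^{i'}y^{j'})-i'\log(x^iy^j)\big|<n\;,
$$
so $ij'=i'j$. Hence the large monomials are non-negative powers of a single
$z=x^sy^u<1$, with $|s|,|u|\leq R$. Their contribution is $g(z)$, where $g$ is
an integer polynomial with $g(0)\neq0$, $\deg g\leq R$ and $\|g\|\leq e^H$.
As $f(x,y)=0$,
$$
|g(z)|\leq e^{H-n/(2R)}\leq e^{-n/(4R)}<1\;.
$$
So $g$ is not constant. From $g(z)=g(0)\prod_\xi(1-z/\xi)$ we find a root $\xi$
of $g$ with
$$
|1-z/\xi|\leq e^{-n/(4R^2)}<\tfrac12\;.
$$
If $d\leq R$ is the degree of $\xi$, then $d\,h(\xi)\leq H$. We also have
$h(z)\geq n\log2>H$: use the prime $q$ if $u\neq0$, and $x\geq e^n$ if $u=0$.
Thus $z\neq\xi$. With the principal value of $\log\xi$, which has
$|\log\xi|\leq H+2$, we obtain
$$
0<|sm\log a+un\log(bp)-\log\xi|\leq2e^{-n/(4R^2)}\;.
$$
Apply \eqref{matveev} with $A_1=A_2=R\LL$ and $A_3=R\LL H$. Using \eqref{mn},
we get
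$$
n/H\ll R^8\LL^3\log(eR\LL^2\,n/H)\;.
$$
(If $\xi=1$, omit the third logarithm; the same inequality follows with $H$
replaced by $1$.) This implies the lemma.
\end{proof}

\subsection{Curves of arbitrary height}
We next bound the number of points on a curve with no assumption on its
coefficients. We start with an elementary remark.

\begin{lem}\label{tie}
Let $K$ be an algebraically closed field with an absolute value. Let
$f\in K[x,y]$ be nonzero, of degree at most $R\geq2$ in each variable. Let $S$
be a finite set of zeros $(x_i,y_i)$ of $f$, with $y_i\neq0$. Suppose that for
some $\rho>0$ and $\lambda\geq1$,
$$
\rho\leq|x_i-x_j|\leq\rho e^\lambda\qquad(i\neq j)\;.
$$
Then $\log|y_i|$ varies by at most $5R\lambda$ on some subset of $S$ with at
least $\#S/(4R^2)$ elements.
\end{lem}

\begin{proof}
We may assume $\#S>4R^2$. Write $f=\sum_t f_t(x)y^t$, where the sum is over
those $t$ with $f_t\neq0$. For each root $\xi$ of each $f_t$, discard one point
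of $S$ with $x_i$ nearest to $\xi$. At most $2R^2$ points are discarded. The
others satisfy $|x_i-\xi|\geq\rho/2$, so for any two of them
$$
|x_j-\xi|\leq(1+2e^\lambda)|x_i-\xi|\leq e^{2\lambda}|x_i-\xi|\;.
$$
Hence on the remaining points, each $\log|f_t(x_i)|$ varies by at most
$2R\lambda$.

At such a point the terms $f_t(x_i)y_i^t$ are nonzero and sum to zero. So the
largest of them is at most $R$ times the second largest in absolute value.
Once the indices of these two terms are given, $\log|y_i|$ is confined to an
interval of length $4R\lambda+\log R$. There are at most $2R^2$ choices for the
indices.
\end{proof}

\begin{prop}\label{count}
Let $N\geq1$. Let $S$ be a set of solutions with $N\leq n<2N$, no two of which
have the same $p$ or the same $m$. Suppose that their points are zeros of a
nonzero $f\in\Z[x,y]$ of degree at most $R\geq2$ in each variable. Then
$\#S\leq(R\LL)^c$.
\end{prop}

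\begin{proof}
Let $Q$ denote a quantity of the form $(R\LL)^c$, not always the same one, and
put $\ell=\log(3N)$. We will replace $S$, a bounded number of times, by a subset
with at least $(\#S)^{1/2}/Q$ elements. It suffices to show that the final set
has at most $Q$ elements, and at each stage we may assume that $\#S>Q$.
Write $(x,y)=(a^m,(bp)^n)$.

\smallskip\noindent{\em Step 1: $n$ is nearly constant.}
Let $q^*=q$ if $q$ is odd, and $q^*=4$ if $q=2$. Passing to a subset, we may
assume that the numbers $a^m$ are either pairwise incongruent or all congruent
modulo $q^*$. In the first case their differences all have the same $q$-adic
order. In the second case let $r$ be the order of $a$ modulo $q^*$. Then
$$
\ord_q(a^m-a^{m'})=\ord_q(a^r-1)+\ord_q\big((m-m')/r\big)\;,
$$
and by \eqref{mn} the last term lies between $0$ and $Q\ell$.

In both cases Lemma~\ref{tie} applies over $\overline{\Q}_q$, normalized by
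$|q|=1/e$, with $\lambda=Q\ell$. Here $\log|y|=-n\ord_q b$. So after passing to
a subset, $n$ varies by at most $Q\ell$.

\smallskip\noindent{\em Step 2: some monomial is nearly constant.}
From here on we use the ordinary absolute value. Write $f=\sum_tf_t(x)y^t$ as
before. For each complex root $\xi$ of each $f_t$, discard the points with
$|\xi|/2<x<2|\xi|$. There are at most two for each $\xi$, because the numbers
$x$ are distinct powers of $a$. For the other points, $|x-\xi|$ is within a
factor $2$ of $\max(x,|\xi|)$.

Passing to a subset, we may assume that the set of roots with $|\xi|<x$ is the
same at all points. Then
$$
\log|f_t(x)|=\kappa_t+s_t\log x+O(R)\;,
$$
where $\kappa_t$ and the integer $s_t\in[0,R]$ do not depend on the point.
We may also assume that the two largest terms $f_t(x)y^t$ have the same indices
at all points. These two terms agree in size to within a factor $R$. So there
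are integers $s,u$ with $|s|\leq R$ and $1\leq u\leq R$ such that, for
$$
z=x^sy^u\;,
$$
$\log z$ varies by $O(R)$ on $S$.

\smallskip\noindent{\em Step 3: $x$ and $y$ are nearly constant in size.}
Two different elements of $S$ give $z\neq z'$, as one sees from the $p$-adic
order. Applying \eqref{matveev} to
$$
\log(z/z')=s(m-m')\log a+un\log(bp)-un'\log(bp')
$$
gives $|\log(z/z')|\geq e^{-Q\ell}$. Together with Step 2, this shows that all
the distances $|z-z'|$ lie in an interval $[\rho,\rho e^{Q\ell}]$ with $\rho>0$.

The product $\prod_{\zeta^u=1}f(x,\zeta y)$ is a nonzero polynomial in $x$ and
$y^u$. Substitute $zx^{-s}$ for $y^u$ and clear powers of $x$. We get a nonzero
polynomial, of degree at most $2R^2$ in each variable, vanishing at all our
pairs $(z,x)$. Apply Lemma~\ref{tie} to it over $\C$, with $z$ as the first
variable. After passing to a subset, $\log x$ varies by at most $Q\ell$.
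The same then holds for $m$, and for $\log y=(\log z-s\log x)/u$.

\smallskip\noindent{\em Step 4.}
Suppose that at least two solutions remain. By Steps 1 and 3,
$$
\frac NV\leq n\Big|\log\frac p{p'}\Big|
=\Big|\log\frac y{y'}-(n-n')\log(bp')\Big|\leq Q\log(3N)\;.
$$
Hence $N\leq(QV)^2$, and so $\ell\leq Q$. The exponents $m$ are therefore
distinct integers in an interval of length $Q$, which proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec:local}

We first bound the number of primes that occur with $n$ in a given dyadic
interval. We then bound the number of such intervals.

\subsection{Close exponents}

\begin{prop}\label{close}
For every $N\geq1$, at most $\LL^c$ primes occur in solutions with
$N\leq n<2N$.
\end{prop}

\begin{proof}
Choose one such solution for each prime that occurs. These solutions have
$\alpha N/2<m\log a<2\alpha N$. So they fall into $O(k^2)$ boxes of the form
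$$
\mu\leq m\leq(1+\tfrac1k)\mu,\qquad L\leq n\leq(1+\tfrac1k)L\;.
$$
Fix a nonempty box. By \eqref{large}, its solutions satisfy
$m\log a\leq2\alpha L$.

We claim that fewer than $K=\lceil\sqrt{\alpha/\log V}\,\rceil$ of them can
share a value of $m$. Take two solutions in the box, with primes $p\neq p'$,
exponents $n\geq n'$ and greatest common divisors $D,D'$. Then $\gcd(D,D')$
divides the nonzero integer $b^{n-n'}p^n-(p')^{n'}$. Since $k\geq\log b$, this
gives
$$
\gcd(D,D')\leq b^{L/k}V^{2L}\leq V^{3L}\;.
$$
If $K$ solutions shared $m$, then the least common multiple of
$D_1,\dots,D_K$ would divide $a^m-1$. It would follow that
$$
2\alpha L\geq\sum_i\log D_i-\sum_{i<j}\log\gcd(D_i,D_j)
\geq70KLW-\tfrac32K^2L\log V\;.
$$
But $KW\geq\alpha$ and $K^2\log V\leq4\alpha$, so the right side is at least
$64\alpha L$. This proves the claim.

As $K\ll\LL$, it remains to bound the size of a set $S$ of solutions in the box
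with distinct $p$ and distinct $m$. Let $\Sigma$ be the set of their points.
Proposition~\ref{aux}, with all $d_\nu=1$ and all $\mu_\nu=\mu$, gives a nonzero
$F$ which vanishes on $\Sigma^k$.

It follows that $\Sigma$ lies in the zero set of a nonzero $f\in\Z[x,y]$ of
degree less than $A$ in $x$ and less than $B$ in $y$. Indeed, otherwise we could
substitute points of $\Sigma$ for the pairs $(x_\nu,y_\nu)$ one at a time,
keeping $F$ nonzero at each step. Proposition~\ref{count} now gives
$\#S\leq\LL^c$.
\end{proof}

\subsection{Distant exponents}
We use Faltings' product theorem \cite{F}, in the explicit version of Evertse
\cite[Corollary to Theorems 1 and 2]{E}. Only the following weakened form is
needed.

\medskip\noindent{\bf Product theorem.}
{\em There is an effectively computable absolute constant $C$ with the following
property. Let $k\geq2$, $0<\eta\leq1$ and $\omega=(k/\eta)^{Ck}$. Let
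$\delta_1,\dots,\delta_k$ be positive integers with
$\delta_\nu/\delta_{\nu+1}\geq\omega$. Let $F\in\Z[x_1,y_1,\dots,x_k,y_k]$ be
nonzero, of degree at most $\delta_\nu$ in $(x_\nu,y_\nu)$, with coefficients of
absolute value at most $e^H$. Suppose that $P_1,\dots,P_k\in\Q^2$ and that
$$
\partial^{u,v}F(P_1,\dots,P_k)=0\qquad\text{whenever }\
\sum_\nu\frac{u_\nu+v_\nu}{\delta_\nu}\leq\eta\;.
$$
Then some $P_\nu$ is a zero of a nonzero $f\in\Z[x,y]$ with}
$$
\deg f\leq\omega,\qquad\log\|f\|\leq\omega\,(\delta_1+H)/\delta_\nu\;.
$$

To match this with the formulation in \cite{E}, homogenize $F$ on $(\PP^2)^k$.
Evertse's result places $(P_1,\dots,P_k)$ in a proper product subvariety
$Z_1\times\dots\times Z_k$. The degrees of the $Z_\nu$ and of their field of
definition are at most $(k/\eta)^{O(k)}$, and the height of $Z_\nu$ is at most
$(k/\eta)^{O(k)}(\delta_1+H)/\delta_\nu$. Choose $\nu$ with $Z_\nu\neq\PP^2$.
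If $Z_\nu$ is a curve, take for $f$ the product of the conjugates of its
equation, scaled to have coprime integer coefficients. If $Z_\nu=\{P_\nu\}$,
take the equation of the vertical line through $P_\nu$.

\begin{prop}\label{distant}
There is a number $\Omega$, with $2\leq\Omega\leq\exp(\LL^c)$, for which no $k$
solutions $(p_\nu,m_\nu,n_\nu)$ satisfy
$$
n_1\geq\Omega,\qquad n_{\nu+1}\geq\Omega\,n_\nu\quad(1\leq\nu<k)\;.
$$
\end{prop}

\begin{proof}
Put $\eta=1/(2A+2B)$, and let $\omega$ be as in the product theorem. Then
$\omega\leq\exp(\LL^c)$. Consider $k$ solutions with
$n_{\nu+1}\geq\omega n_\nu$ for all $\nu<k$. It is enough to show that
$n_1\leq(\omega\LL)^c$.

Apply Proposition~\ref{aux} with
$$
L=n_1\cdots n_k,\qquad d_\nu=L/n_\nu,\qquad\mu_\nu=m_\nu\;.
$$
Its hypothesis holds by \eqref{large}, and \eqref{fit} is clear. The resulting
$F$ has degree at most $\delta_\nu=(A+B)d_\nu$ in $(x_\nu,y_\nu)$. The inequality
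$\sum(u_\nu+v_\nu)/\delta_\nu\leq\eta$ forces $u_\nu+v_\nu\leq d_\nu/2$ for
every $\nu$. So the product theorem applies at the points of our solutions, with
$$
H=2\Delta\log V\leq2k\LL\,\delta_1\;.
$$
Since $\delta_1/\delta_\nu=n_\nu/n_1$, some $P_\nu$ is a zero of a nonzero
$f\in\Z[x,y]$ with
$$
\deg f\leq\omega,\qquad\log\|f\|\leq3k\LL\,\omega\,n_\nu/n_1\;.
$$
Lemma~\ref{height} gives $n_\nu\leq(\omega\LL)^c\,n_\nu/n_1$, as required.
\end{proof}

\subsection{Conclusion}
Let $n_1$ be the least exponent $n\geq\Omega$ that occurs in a solution, let
$n_2$ be the least one with $n\geq\Omega n_1$, and so on. By
Proposition~\ref{distant}, this produces fewer than $k$ terms. So every exponent
$n$ lies in $[1,\Omega)$ or in one of the intervals $[n_\nu,\Omega n_\nu)$.
These are covered by $O(k\log\Omega)$ dyadic intervals, hence by at most $\LL^c$
of them. By Proposition~\ref{close}, each accounts for at most $\LL^c$ primes.
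Summing over the classes $\alpha$ proves Theorem~\ref{local}. \qed

\section{Proof of Theorem \ref{main}}

We may assume that $X$ is large. Replacing $V$ by $\min(V,X^{1/4})$ only
strengthens \eqref{bound}, and changes $\log V$ by a factor of at most $4$.
So we assume $V\leq X^{1/4}$. Put $V_0=(\log X)^{c_0+1}$, with $c_0$ as in
Theorem~\ref{local}. If $V\leq V_0$ the assertion is trivial, so let $V>V_0$.

By the upper bound sieve \cite[Theorem 2.2]{HR} and Mertens' theorem, the number
of $b\leq X$ with no prime factor in $(V_0,V]$ is
$$
\ll X\prod_{V_0<p\leq V}\Big(1-\frac1p\Big)\ll X\,\frac{\log\log X}{\log V}\;.
$$
Every other $b\leq X$ can be written as $b=b'p$, with $V_0<p\leq V$ and
$b'\leq X/V_0$.

Suppose first that every prime factor of $b'$ divides $a$. The number of such
$b'\leq X$ is at most
$$
X^{1/2}\prod_{r\mid a}(1-r^{-1/2})^{-1}\leq X^{1/2}\prod_{r\mid a}4
\ll X^{5/8}\;,
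$$
where $r$ runs over primes. So this case gives $O(X^{7/8})$ values of $b$.

For each remaining $b'$, Theorem~\ref{local} applies to the pair $a,b'$.
It shows that $b=b'p$ satisfies \eqref{bound} for all but $(3\log X)^{c_0}$
primes $p\leq V$. The number of exceptions arising in this way is at most
$$
\frac X{V_0}\,(3\log X)^{c_0}\ll\frac X{\log X}\;.
$$
Adding the three contributions proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor}}
In both parts the assertion is trivial if the value of $V$ chosen below is less
than $3$.

For the first part take $V=X^{\epsilon^2/20000}$, and discard the integers
$b<\sqrt X$. For the others $10^4\log V\leq\epsilon^2\log b$. So the right side
of \eqref{bound} is at most
$$
\epsilon\sqrt{m\log a\cdot n\log b}\leq\epsilon\log\max(a^m,b^n)\;.
$$

For the second part take $V=a^{1/50000}$ and $m=n$. Then \eqref{bound} gives
$\gcd(a^n-1,b^n-1)<a^{n/2}<a^n-1$. \qed

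\begin{thebibliography}{BCZ}

\bibitem[AS]{AS}
Adiceam, F. and Shirandami, V. Probabilistic effectivity in the Subspace
Theorem, arXiv:2411.01247.

\bibitem[AR]{AR}
Ailon, N. and Rudnick, Z. Torsion points on curves and common divisors of
$a^k-1$ and $b^k-1$, Acta Arith. 113 (2004), 31--38.

\bibitem[BG]{BG}
Bombieri, E. and Gubler, W. {\em Heights in Diophantine Geometry}.
Cambridge University Press, 2006.

\bibitem[BCZ]{BCZ}
Bugeaud, Y., Corvaja, P. and Zannier, U. An upper bound for the G.C.D. of
$a^n-1$ and $b^n-1$, Math. Z. 243 (2003), 79--84.

\bibitem[CZ1]{CZ1}
Corvaja, P. and Zannier, U. On the greatest prime factor of $(ab+1)(ac+1)$,
Proc. Amer. Math. Soc. 131 (2003), 1705--1709.

\bibitem[CZ2]{CZ2}
Corvaja, P. and Zannier, U. A lower bound for the height of a rational function
at $S$-unit points, Monatsh. Math. 144 (2005), 203--224.

\bibitem[CZ3]{CZ3}
Corvaja, P. and Zannier, U. Rational and integral values of rational functions
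at rational points, with an appendix by D. Masser, arXiv:2608.28255.

\bibitem[E]{E}
Evertse, J.-H. An explicit version of Faltings' Product Theorem and an
improvement of Roth's lemma, Acta Arith. 73 (1995), 215--248.

\bibitem[F]{F}
Faltings, G. Diophantine approximation on abelian varieties,
Ann. of Math. 133 (1991), 549--576.

\bibitem[HR]{HR}
Halberstam, H. and Richert, H.-E. {\em Sieve Methods}. Academic Press, 1974.

\bibitem[HL]{HL}
Hern\'andez, S. and Luca, F. On the largest prime factor of
$(ab+1)(ac+1)(bc+1)$, Bol. Soc. Mat. Mexicana 9 (2003), 235--244.

\bibitem[Le]{Le}
Levin, A. Greatest common divisors and Vojta's conjecture for blowups of
algebraic tori, Invent. Math. 215 (2019), 493--533.

\bibitem[Ma]{Ma}
Matveev, E. M. An explicit lower bound for a homogeneous rational linear form in
the logarithms of algebraic numbers. II, Izv. Math. 64 (2000), 1217--1269.

\bibitem[Mu]{Mu}
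Mumford, D. A remark on Mordell's conjecture, Amer. J. Math. 87 (1965),
1007--1016.

\bibitem[N]{N}
Noubissie, A. On quantitative aspects of ideal membership certificate and GCD
inequality for polynomials evaluated at almost units, arXiv:2611.11341.

\bibitem[Sh]{Sh}
Shirandami, V. Pseudo-effectivity in the Skolem--Mahler--Lech theorem,
arXiv:2609.32901.

\bibitem[Si]{Si}
Silverman, J. H. Generalized greatest common divisors, divisibility sequences,
and Vojta's conjecture for blowups, Monatsh. Math. 145 (2005), 333--350.

\bibitem[V]{V}
Vojta, P. Siegel's theorem in the compact case, Ann. of Math. 133 (1991),
509--548.

\bibitem[X]{X}
Xiao, Z. Greatest common divisors for polynomials in almost units and
applications to linear recurrence sequences, arXiv:2110.01751.

\end{thebibliography}
\end{document}
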